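\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Topological transversals and Gram matrices]{Topological transversals to convex sets and Gram matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\mathcal F$ consist of $\rho+k+1$ compact convex subsets of $\mathbb R^d$. Montejano and Karasev proved that some $\rho$-plane meets all of them, provided that the Schubert cocycle $[0,\ldots,0,k,\ldots,k]$ with $\rho+1$ zeros does not vanish on the space of $m$-planes meeting all of them.

We give a short proof of this theorem that needs no transversality, Poincar\'e duality, or characteristic classes of singularities. It uses the cell decomposition of the Grassmannian, one explicit homotopy, and the rank of a Gram matrix.
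\end{abstract}

\maketitle

\section{Introduction}

We begin with the notation. Throughout, $0\le\rho<m<d$ and $0<k\le d-m$ are integers. The Grassmannian of $n$-dimensional linear subspaces of $\mathbb R^N$ is written $G(N,n)$. We place $\mathbb R^d$ in $\mathbb R^{d+1}$ as the hyperplane $x_{d+1}=1$, and identify each affine $m$-plane of $\mathbb R^d$ with its linear span, which is a point of $G(d+1,m+1)$.

\begin{defn}
An \emph{$m$-transversal} to a family $\mathcal F$ of subsets of $\mathbb R^d$ is an affine $m$-plane that meets each set of $\mathcal F$. These planes form a space $\mathcal T_m(\mathcal F)\subset G(d+1,m+1)$.
\end{defn}

\begin{defn}[see \cite{mk2011}]
One says that $\mathcal F$ has a \emph{topological $\rho$-transversal of index $(m,k)$} when the mod $2$ Schubert cocycle
$$
\sigma=[\underbrace{0,\ldots,0}_{\rho+1},\underbrace{k,\ldots,k}_{m-\rho}],
$$
recalled in Section~\ref{cells-sec}, restricts to a nonzero cohomology class of $\mathcal T_m(\mathcal F)$.
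\end{defn}

Our aim is a simpler proof of the main result of Montejano and Karasev \cite[Theorem~1]{mk2011}.

\begin{thm}[Montejano--Karasev]
\label{main}
If $\rho+k+1$ compact convex sets in $\mathbb R^d$ have a topological $\rho$-transversal of index $(m,k)$, then some affine $\rho$-plane meets all of them.
\end{thm}

The proof in~\cite{mk2011} approximates the sets by strictly convex bodies, selects a point of each body on every $m$-transversal, and looks for a transversal on which these points have rank at most $\rho+1$. Most of the work is in the last step. Thom's transversality theorem, a bound on the singularities of determinantal varieties, and Poincar\'e duality are used to define a Thom--Porteous characteristic class. Naturality and the duality of Schubert cycles then identify this class with $\sigma$.

From~\cite{mk2011} we keep the idea of selecting points and bounding their rank, but we construct no characteristic class. Instead, we use the selected points to tilt each transversal inside a larger Grassmannian. In the limit a tilted plane contains the rows of the Gram matrix of its points, and the bound on the rank is read off from the single cell that defines $\sigma$. Approximate selections suffice for this, and they are given by a formula. Both devices are classical: the tilting is MacPherson's graph construction (see \cite[\S 18.1]{ful1998}, and \cite{hl2003} for its use on singularities of bundle maps), and the formula is a version of the Schauder projection from fixed point theory.

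Earlier results relating the topology of spaces of transversals to planes of smaller dimension appear in~\cite{abmos2002,bm2002,kar2009}. Holmsen~\cite{hol2021} used the Borsuk--Ulam theorem to give an elementary proof of a stronger form of \cite[Theorem~8]{mk2011}, one of the colorful Helly-type results of that paper. His theorem assumes a colorful intersection property, not a topological transversal. We know of no earlier proof of Theorem~\ref{main} in full generality other than the original one.

\section{Schubert cells and cocycles}
\label{cells-sec}

As in~\cite{mk2011}, cohomology means \v Cech cohomology with coefficients in $\mathbb Z_2$. It is homotopy invariant, and on finite CW complexes it agrees with cellular cohomology. We need two textbook facts.

The first is the cell decomposition by which $\sigma$ is defined \cite[\S\S 6--7]{ms1974}. Let $\mathbb R^1\subset\dots\subset\mathbb R^N$ be the coordinate flag. Then $G(N,n)$ is a finite CW complex with one open cell $e(\lambda)$ for each integer sequence $0\le\lambda_1\le\dots\le\lambda_n\le N-n$. This cell consists of the subspaces $H$ with
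\begin{equation}
\label{cell-eq}
\dim (H\cap\mathbb R^p)=\#\{j:\lambda_j+j\le p\}\qquad\text{for } p=1,\ldots,N.
\end{equation}
All cellular differentials vanish modulo $2$.

\begin{defn}
The \emph{Schubert cocycle} $[\lambda_1,\ldots,\lambda_n]$ is the class of the cellular cochain that equals $1$ on $e(\lambda)$ and $0$ on all other cells.
\end{defn}

For $N\ge d+1$ the space $G(d+1,m+1)$ is a subcomplex of $G(N,m+1)$, and its cells keep their labels. So the class $\sigma$ of the larger Grassmannian restricts to the class $\sigma$ of the smaller one. A rotation of $\mathbb R^N$ acts trivially on cohomology, because $SO(N)$ is path connected; in particular, the choice of the flag does not matter.

The second fact is that every subcomplex of a CW complex is a deformation retract of an open neighborhood \cite[Proposition~A.5]{hat2002}.

\begin{lem}
\label{nbhd}
Let $N\ge d+1$, and let $W\subset\mathbb R^N$ be a linear subspace of dimension $l=\rho+k+1$. Then $\sigma$ vanishes on some open neighborhood $U$ of
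$$
Y=\{H\in G(N,m+1):\dim(H\cap W)\ge\rho+2\}.
$$
\end{lem}

\begin{proof}
After a rotation, $W=\mathbb R^l$. The set $Y$ is closed, and by~\eqref{cell-eq} it is a union of cells, so it is a subcomplex. For the cell that defines $\sigma$, the numbers $\lambda_j+j$ are $1,\ldots,\rho+1$, followed by $l+1,l+2,\ldots$. Thus $\dim(H\cap W)=\rho+1$ on this cell, and it is not a cell of $Y$. Hence $\sigma$ vanishes on $Y$, and therefore on an open neighborhood $U$ that deformation retracts onto $Y$.
\end{proof}

\section{Choosing points on the transversals}

\begin{lem}
\label{select}
Let $C\subset\mathbb R^{d+1}$ be compact and convex, and let $\mathcal T\subset G(d+1,m+1)$ be a set of subspaces that all meet $C$. For every $\varepsilon>0$ there is a continuous map $s:\mathcal T\to\mathbb R^{d+1}$ with $s(L)\in L$ and $\dist(s(L),C)\le\varepsilon$ for all $L\in\mathcal T$.
\end{lem}

\begin{proof}
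Cover $C$ by open $\varepsilon$-balls with centers in a finite set $Q\subset C$. Let $P_L$ be the orthogonal projection onto $L$, and put
$$
w_q(L)=\max\{0,\ \varepsilon-|q-P_Lq|\},\qquad
s(L)=\frac{\sum_{q\in Q}w_q(L)\,P_Lq}{\sum_{q\in Q}w_q(L)}.
$$
Since $L$ meets one of the balls, the denominator is positive, and $s$ is continuous. Each point $P_Lq$ of positive weight lies in the convex set $\{x\in L:\dist(x,C)\le\varepsilon\}$, hence so does $s(L)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}
\label{proof-sec}

Let the sets be $C_1,\ldots,C_l$, where $l=\rho+k+1$, and let $\mathcal T$ be the space of their $m$-transversals. Take $U$ from Lemma~\ref{nbhd} for
$$
\mathbb R^N=\mathbb R^{d+1}\times\mathbb R^l,\qquad W=\{0\}\times\mathbb R^l.
$$

Fix $\varepsilon>0$, and let $s_1,\ldots,s_l$ be the maps that Lemma~\ref{select} gives for $C_1,\ldots,C_l$. For $L\in\mathcal T$ and $t\ge0$ put
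$$
\Gamma_t(L)=\bigl\{\bigl(v,\ t\langle v,s_1(L)\rangle,\ldots,t\langle v,s_l(L)\rangle\bigr):v\in L\bigr\}\subset\mathbb R^N,
$$
where $\langle\cdot,\cdot\rangle$ is the scalar product of $\mathbb R^{d+1}$. This is the graph of a linear map $L\to\mathbb R^l$ that depends continuously on $(L,t)$. So $\Gamma_t:\mathcal T\to G(N,m+1)$ is a homotopy, and $\Gamma_0$ is the inclusion. By the hypothesis,
$$
\Gamma_{1/\varepsilon}^*\,\sigma=\Gamma_0^*\,\sigma=\sigma|_{\mathcal T}\ne0.
$$
Since $\sigma$ vanishes on $U$, there is an $L\in\mathcal T$ such that $H_\varepsilon=\Gamma_{1/\varepsilon}(L)$ lies outside $U$. Write $x_j^\varepsilon=s_j(L)\in L$. Taking $v=\varepsilon x_j^\varepsilon$ gives
\begin{equation}
\label{row-eq}
\bigl(\varepsilon x_j^\varepsilon,\ \langle x_j^\varepsilon,x_1^\varepsilon\rangle,\ldots,\langle x_j^\varepsilon,x_l^\varepsilon\rangle\bigr)\in H_\varepsilon\qquad\text{for } j=1,\ldots,l.
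\end{equation}

The sets $C_j$ and the complement of $U$ are compact, and $\dist(x_j^\varepsilon,C_j)\le\varepsilon$. So along some sequence $\varepsilon\to0$ we have $H_\varepsilon\to H\notin U$ and $x_j^\varepsilon\to a_j\in C_j$ for all $j$. In the limit, \eqref{row-eq} becomes
$$
\bigl(0,\ \langle a_j,a_1\rangle,\ldots,\langle a_j,a_l\rangle\bigr)\in H\cap W\qquad\text{for } j=1,\ldots,l.
$$
Thus $H\cap W$ contains every row of the Gram matrix of $a_1,\ldots,a_l$. As $H\notin Y$, we obtain
$$
\dim\operatorname{span}\{a_1,\ldots,a_l\}=\operatorname{rank}\bigl(\langle a_j,a_i\rangle\bigr)_{j,i=1}^l\le\dim(H\cap W)\le\rho+1.
$$
The points $a_j$ lie in the hyperplane $x_{d+1}=1$, which misses the origin, so their affine hull has dimension at most $\rho$. Any $\rho$-plane of $\mathbb R^d$ containing this hull meets every $C_j$. \qed

\section{The complex case}

The passage to $\mathbb C^d$, with complex planes and integer coefficients, is indicated in \cite[Section~10]{mk2011}. The proof above covers that version of Theorem~\ref{main} as well. The cells~\eqref{cell-eq} of the complex Grassmannian have even real dimension, so the integral cellular differentials vanish. One replaces $SO(N)$ by $U(N)$, counts dimensions and ranks over $\mathbb C$, and takes for $\langle\cdot,\cdot\rangle$ the Hermitian product that is linear in its first argument. No other change is needed.

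\end{document}
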